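\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{claim}[definition]{Claim}
\newtheorem{problem}[definition]{Problem}
\newtheorem{fact}[definition]{Fact}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{\bf\Large On the sandglass conjecture for products of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A pair $(\cA,\cB)$ of subsets of a lattice is recovering if, for $a\in\cA$ and $b\in\cB$, the join $a\vee b$ determines $a$ and the meet $a\wedge b$ determines $b$. The sandglass conjecture of Ahlswede and Simonyi asserts that, in a product of chains, $|\cA||\cB|$ is maximized by taking everything above and everything below a single point. We prove this conjecture for any number of chains of odd sizes, and show that the extremal pair is unique. More generally, for chains of arbitrary sizes $\ell_1,\ldots,\ell_n$, we show that every cancellative pair satisfies $|\cA||\cB|\le\prod_i(\ell_i+1)^2/4$, and that this is sharp up to a factor $O(n^2)$. The case $\ell_1=\cdots=\ell_n=2$ of this bound is a recent theorem of Fang and Huang. The proof combines Lagrangians, entropy and extendability, which are also used by Liu~\cite{Liu25} for a hypergraph Mantel theorem. We do not settle the conjecture for chains of even size.
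\end{abstract}

\section{Introduction}
Given positive integers $\ell_1,\ldots,\ell_n$, the \textbf{product of chains} $L=[\ell_1]\times\cdots\times[\ell_n]$ is ordered coordinatewise. The \textbf{join} $a\vee b$ and the \textbf{meet} $a\wedge b$ of $a,b\in L$ are their coordinatewise maximum and minimum. A pair $(\cA,\cB)$ of subsets of $L$ is \textbf{recovering} if, for all $a,a'\in\cA$ and $b,b'\in\cB$,
\begin{align*}
 a\vee b=a'\vee b' \ \Longrightarrow\ a=a'
 \qquad\text{and}\qquad
 a\wedge b=a'\wedge b' \ \Longrightarrow\ b=b'.
\end{align*}
It is \textbf{cancellative} if, for all $a,a'\in\cA$ and $b,b'\in\cB$,
\begin{align*}
 a\vee b=a'\vee b \ \Longrightarrow\ a=a'
 \qquad\text{and}\qquad
 a\wedge b=a\wedge b' \ \Longrightarrow\ b=b'.
\end{align*}
Every recovering pair is cancellative.

For $c\in L$, let $U(c)\coloneqq\{a\in L\colon a\ge c\}$ and $D(c)\coloneqq\{b\in L\colon b\le c\}$. The pair $(U(c),D(c))$ is the \textbf{sandglass} with center $c$. It is recovering, since $a\vee b=a$ and $a\wedge b=b$ whenever $a\ge c\ge b$. Its size $|U(c)||D(c)|$ equals $\prod_i c_i(\ell_i+1-c_i)$. In 1989, Simonyi conjectured that sandglasses are the largest recovering pairs in the Boolean lattice $[2]^n$. The general form of the conjecture appeared in 1994.

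\begin{conjecture}[Ahlswede--Simonyi~\cite{AS94}]\label{CONJ:sandglass}
Every recovering pair $(\cA,\cB)$ in $[\ell_1]\times\cdots\times[\ell_n]$ satisfies
\begin{align*}
 |\cA||\cB|\le\prod_{i\in[n]}\left\lfloor\frac{(\ell_i+1)^2}{4}\right\rfloor .
\end{align*}
\end{conjecture}

Ahlswede and Simonyi proved the case $n=2$. Later work has concentrated on the Boolean lattice, where the conjectured bound is $2^n$. Holzman--K\"orner~\cite{HK95} introduced cancellative pairs and used entropy to obtain the bound $2.3264^n$. This was lowered by Solt\'esz~\cite{Sol18}, Janzer~\cite{Jan18}, Nair--Yazdanpanah~\cite{NY20}, and Mond--Souza--Versteegen~\cite{MSV25}, who reached $2.2543^n$. Recently, Fang--Huang~\cite{FH26} proved that cancellative pairs in $[2]^n$ satisfy $|\cA||\cB|\le(9/4)^n$, which matches a construction of Tolhuizen~\cite{Tol00}. Chang~\cite{Cha26} gave a second proof, and Costa~\cite{Cos26} further improved the bound for recovering pairs. To our knowledge, there was no $\ell\ge2$ for which Conjecture~\ref{CONJ:sandglass} was known to hold in all powers $[\ell]^n$.

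Our main result settles the conjecture, in every dimension and in a stronger form, for chains of odd sizes.

\begin{theorem}\label{THM:odd}
Let $k_1,\ldots,k_n$ be positive integers, and let $(\cA,\cB)$ be a cancellative pair in $[2k_1-1]\times\cdots\times[2k_n-1]$. Then
\begin{align*}
 |\cA||\cB|\le k_1^2\cdots k_n^2,
\end{align*}
with equality iff $(\cA,\cB)$ is the sandglass with center $(k_1,\ldots,k_n)$. In particular, Conjecture~\ref{CONJ:sandglass} holds whenever $\ell_1,\ldots,\ell_n$ are odd.
\end{theorem}

The inequality is a case of the next theorem, which determines the maximum size of a cancellative pair in every product of chains up to a polynomial factor.

\begin{theorem}\label{THM:cancellative}
Let $L=[\ell_1]\times\cdots\times[\ell_n]$ and $Q\coloneqq\prod_{i\in[n]}(\ell_i+1)^2/4$.
\begin{enumerate}[label=(\roman*)]
 \item\label{THM:cancellative-1} Every cancellative pair $(\cA,\cB)$ in $L$ satisfies $|\cA||\cB|\le Q$.
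 \item\label{THM:cancellative-2} Some cancellative pair $(\cA,\cB)$ in $L$ satisfies $|\cA||\cB|\ge Q/(16(n+1)^2)$.
\end{enumerate}
\end{theorem}

\textbf{Remarks.}
\begin{itemize}
 \item Theorem~\ref{THM:odd} falls short of the full conjecture, since it excludes chains of even size and hence the Boolean lattice. For these, Theorem~\ref{THM:cancellative} gives the conjectured bound with $1/4$ added to each factor that comes from an even chain.
 \item The plan of the proof resembles that of Liu's work~\cite{Liu25} on triangle-free hypergraphs, which builds on the entropy method of Chao--Yu~\cite{CY24}. One samples an edge according to an optimal weighting of the Lagrangian polynomial, applies an entropy inequality, and identifies the optimal weightings from the case of equality. The exact structure then follows from vertex-extendability~\cite{LMR23}. We take similar steps for a product of two such polynomials, with coordinates in place of vertices.
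 \item Our entropy inequality (Proposition~\ref{PROP:entropy}) is a weighted form of the one in~\cite{HK95}. For $\ell_1=\cdots=\ell_n=2$, Theorem~\ref{THM:cancellative}~\ref{THM:cancellative-1} is the theorem of Fang--Huang, and our change of weights plays the role of their random enlargement of $A\cup B$. The new ingredients are the threshold weights on longer chains and the local inequality of Proposition~\ref{PROP:local}. Part~\ref{THM:cancellative-2} adapts Tolhuizen's construction. The proofs below are self-contained.
\end{itemize}

Section~\ref{SEC:prelim} sets up the weightings and proves the entropy inequality. Section~\ref{SEC:local} solves an optimization problem on a single chain, and Section~\ref{SEC:extend} shows that sandglasses are extendable. Both theorems are proved in Section~\ref{SEC:proof}. We close with consequences and an open problem in Section~\ref{SEC:remark}.

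\section{Preliminaries}\label{SEC:prelim}
Logarithms are to base $2$. The empty product of chains is a single point. For $\alpha,u\colon[\ell]\to\mathbb{R}_{\ge0}$, we write $\|\alpha\|\coloneqq\sum_s\alpha(s)$ and $\langle u,\alpha\rangle\coloneqq\sum_s u(s)\alpha(s)$.

\subsection{Basic properties of cancellative pairs}
Let $L=L'\times[\ell]$, where $L'$ is a product of chains. For $\cA\subseteq L$ and $s\in[\ell]$, the \textbf{link} of $s$ in $\cA$ is
\begin{align*}
 \cA(s)\coloneqq\{a'\in L'\colon(a',s)\in\cA\}.
\end{align*}
The following fact is immediate from the definition.

\begin{fact}\label{FACT:link}
If $(\cA,\cB)$ is cancellative in $L'\times[\ell]$, then $(\cA(s),\cB(s'))$ is cancellative in $L'$ for all $s,s'\in[\ell]$.
\end{fact}

The \textbf{reflection} of $a\in[\ell_1]\times\cdots\times[\ell_n]$ is $a^*\coloneqq(\ell_i+1-a_i)_{i\in[n]}$, and we put $\cA^*\coloneqq\{a^*\colon a\in\cA\}$. Reflection exchanges joins and meets.

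\subsection{Basic weight pairs}
A \textbf{weight pair} on $[\ell]$ is a pair $(u,v)$ of functions from $[\ell]$ to $\mathbb{R}_{\ge0}$. We use three kinds.
\begin{itemize}
 \item In the \textbf{uniform pair}, $u$ and $v$ are both identically $2/(\ell+1)$.
 \item In a \textbf{point pair}, $u$ and $v$ are the indicator functions of two elements $s,s'\in[\ell]$, possibly equal.
 \item For $m\in[\ell-1]$ and $t\in[0,1]$, the \textbf{$(m,t)$-threshold pair} is given by
 \begin{align*}
  u(a)\coloneqq\begin{cases}1&\text{if }a\le m,\\ 1-t&\text{if }a=m+1,\\ 0&\text{if }a>m+1,\end{cases}
  \qquad
  v(b)\coloneqq\begin{cases}0&\text{if }b<m,\\ t&\text{if }b=m,\\ 1&\text{if }b\ge m+1.\end{cases}
 \end{align*}
\end{itemize}
Point pairs and threshold pairs are called \textbf{basic}. The basic pairs on $[\ell]$ form a compact set.

A matrix is \textbf{substochastic} if its entries are nonnegative and each row sums to at most $1$.

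\begin{lemma}\label{LEMMA:factor}
For every basic pair $(u,v)$ on $[\ell]$, there are substochastic $\ell\times\ell$ matrices $K$ and $M$ such that
\begin{align}\label{equ:factor}
 u(a)\,v(b)\le K(b,a\vee b)\cdot M(a,a\wedge b)\qquad\text{for all } a,b\in[\ell].
\end{align}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{LEMMA:factor}]
All entries not specified below are zero. For the point pair of $s$ and $s'$, take $K(s',s\vee s')=M(s,s\wedge s')=1$. For the $(m,t)$-threshold pair, take
\begin{align*}
 K(b,b)&=1\ \text{ for } b\ge m+1, & K(m,m)&=t, & K(m,m+1)&=1-t,\\
 M(a,a)&=1\ \text{ for } a\le m, & M(m+1,m)&=t, & M(m+1,m+1)&=1-t.
\end{align*}
The left side of~\eqref{equ:factor} vanishes outside the following four cases, and equality holds in each of them.
\begin{align*}
\begin{array}{ll|ccc}
 & & K(b,a\vee b) & M(a,a\wedge b) & u(a)\,v(b)\\ \hline
 a\le m, & b\ge m+1 & 1 & 1 & 1\\
 a\le m, & b=m & t & 1 & t\\
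 a=m+1, & b\ge m+1 & 1 & 1-t & 1-t\\
 a=m+1, & b=m & 1-t & t & (1-t)t
\end{array}
\end{align*}
This proves the lemma.
\end{proof}

\subsection{Lagrangian and entropy}
Let $L=[\ell_1]\times\cdots\times[\ell_n]$. A \textbf{weighting} $(\vec u,\vec v)$ of $L$ consists of a weight pair $(u_i,v_i)$ on $[\ell_i]$ for each $i\in[n]$. We write $\vec u(a)\coloneqq\prod_i u_i(a_i)$ and $\vec v(b)\coloneqq\prod_i v_i(b_i)$. A set $\cA\subseteq L$ can be viewed as an $n$-partite $n$-graph with parts $[\ell_1],\ldots,[\ell_n]$. Its \textbf{Lagrangian polynomial} is
\begin{align*}
 P_{\cA}(\vec u)\coloneqq\sum_{a\in\cA}\vec u(a).
\end{align*}

We denote the Shannon entropy of a random variable $X$ by $\HH(X)$. The next fact is the standard consequence of Jensen's inequality that links entropy to Lagrangians in~\cite{CY24,Liu25}.

\begin{fact}\label{FACT:Gibbs}
Let $X$ take values in a finite set $\Omega$, and let $f\colon\Omega\to\mathbb{R}_{>0}$. Then
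\begin{align*}
 \HH(X)+\EE\log f(X)\le\log\sum_{x\in\Omega}f(x).
\end{align*}
Equality holds if $\mathbb{P}[X=x]$ is proportional to $f(x)$.
\end{fact}

\begin{proposition}\label{PROP:entropy}
Let $(\cA,\cB)$ be a cancellative pair in $L$. Suppose that $(u_i,v_i)$ is basic for every $i\in[n]$. Then $P_{\cA}(\vec u)\,P_{\cB}(\vec v)\le1$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:entropy}]
Delete the elements of weight zero from $\cA$ and $\cB$. We may assume that both sets remain nonempty. Let $X\in\cA$ and $Y\in\cB$ be independent, with distributions proportional to $\vec u$ and $\vec v$. The equality case of Fact~\ref{FACT:Gibbs} gives
\begin{align}\label{equ:Lagrangian-entropy}
 \log\big(P_{\cA}(\vec u)\,P_{\cB}(\vec v)\big)=\HH(X)+\HH(Y)+\EE\log\big(\vec u(X)\,\vec v(Y)\big).
\end{align}

Let $K_i$ and $M_i$ be the matrices that Lemma~\ref{LEMMA:factor} provides for $(u_i,v_i)$. For $x,y\in L$, define
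\begin{align*}
 K(x,y)\coloneqq\prod_{i\in[n]} K_i(x_i,y_i)\qquad\text{and}\qquad M(x,y)\coloneqq\prod_{i\in[n]} M_i(x_i,y_i).
\end{align*}
Then $K$ and $M$ are substochastic matrices indexed by $L$, and
\begin{align}\label{equ:factor-product}
 0<\vec u(a)\,\vec v(b)\le K(b,a\vee b)\cdot M(a,a\wedge b)\qquad\text{for all } a\in\cA,\ b\in\cB.
\end{align}

Fix $b\in\cB$. The map $a\mapsto a\vee b$ is injective on $\cA$, so $\sum_{a\in\cA}K(b,a\vee b)\le1$. The terms of this sum are positive by~\eqref{equ:factor-product}. Hence Fact~\ref{FACT:Gibbs} gives $\HH(X)+\EE\log K(b,X\vee b)\le0$. Since $X$ and $Y$ are independent, averaging over $b$ yields
\begin{align*}
 \HH(X)+\EE\log K(Y,X\vee Y)\le0.
\end{align*}
In the same way, the injectivity of $b\mapsto a\wedge b$ on $\cB$, for each $a\in\cA$, yields
\begin{align*}
 \HH(Y)+\EE\log M(X,X\wedge Y)\le0.
\end{align*}
Adding these two inequalities and using~\eqref{equ:factor-product}, we see that the right side of~\eqref{equ:Lagrangian-entropy} is at most $0$.
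\end{proof}

\section{Optimal solutions on a single chain}\label{SEC:local}
For $\alpha,\beta\colon[\ell]\to\mathbb{R}_{\ge0}$, let
\begin{align*}
 \lambda(\alpha,\beta)\coloneqq\max\big\{\langle u,\alpha\rangle\langle v,\beta\rangle\colon (u,v)\text{ is a basic pair on }[\ell]\big\}.
\end{align*}
In this section we show that some basic pair always does at least as well as the uniform pair. For odd $\ell$, we also describe what happens in a tie.

\begin{proposition}\label{PROP:local}
Let $\ell\ge1$ and $\alpha,\beta\colon[\ell]\to\mathbb{R}_{\ge0}$. Then
\begin{align}\label{equ:local}
 \|\alpha\|\,\|\beta\|\le\frac{(\ell+1)^2}{4}\cdot\lambda(\alpha,\beta).
\end{align}
Suppose moreover that $\ell=2k-1\ge3$, that $\alpha$ and $\beta$ are nonzero, and that equality holds in~\eqref{equ:local}. Then
\begin{align*}
 \alpha(1)+\cdots+\alpha(k)=\alpha(k+1)=\cdots=\alpha(\ell)&=\|\alpha\|/k,\\
 \beta(1)=\cdots=\beta(k-1)=\beta(k)+\cdots+\beta(\ell)&=\|\beta\|/k.
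\end{align*}
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:local}]
We may assume that $\alpha$ and $\beta$ are nonzero. The point pairs show that
\begin{align*}
 \lambda(\alpha,\beta)\ge\max_s\alpha(s)\cdot\max_s\beta(s)>0.
\end{align*}
The statement is invariant under multiplying $\alpha$ and $\beta$ by two positive constants. So we may assume that $\lambda(\alpha,\beta)=1$ and $\max_s\alpha(s)=\max_s\beta(s)$. Then all values of $\alpha$ and $\beta$ are at most $1$. By the AM--GM Inequality, \eqref{equ:local} follows once we prove that
\begin{align}\label{equ:sum}
 \|\alpha\|+\|\beta\|\le\ell+1.
\end{align}

Let $m\in[\ell]$ be the largest integer with $\alpha(1)+\cdots+\alpha(m)\le1$. It exists because $\alpha(1)\le1$. If $m=\ell$, then $\|\alpha\|\le1$ and $\|\beta\|\le\ell$, so~\eqref{equ:sum} holds. Suppose now that $m<\ell$, and put
\begin{align*}
 x\coloneqq\sum_{s\le m}\alpha(s),\qquad p\coloneqq\alpha(m+1),\qquad y\coloneqq\sum_{s\ge m+1}\beta(s),\qquad q\coloneqq\beta(m).
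\end{align*}
The choice of $m$ gives $x\le1<x+p$. The $(m,t)$-threshold pairs give
\begin{align}\label{equ:threshold}
 \big(x+(1-t)p\big)\big(y+tq\big)\le1\qquad\text{for every } t\in[0,1].
\end{align}
Taking $t=0$ shows that $y<1$. Thus $x,y,p,q\in[0,1]$.

\begin{claim}\label{CLAIM:three}
We have $x+y+p+q\le3$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:three}]
Assume that the sum exceeds $3$. Then $p,q>0$. Since $(1-p)(1-q)\ge0$, we have
\begin{align*}
 (1-x)+(1-y)<p+q-1\le pq.
\end{align*}
Consequently,
\begin{align*}
 \frac{1-x}{p}+\frac{1-y}{q}\le\frac{(1-x)+(1-y)}{pq}<1.
\end{align*}
Hence we can choose $t$ with
\begin{align*}
 0\le\frac{1-y}{q}<t<1-\frac{1-x}{p}\le1.
\end{align*}
For this $t$, both factors in~\eqref{equ:threshold} exceed $1$, a contradiction.
\end{proof}

Bounding each of the remaining values of $\alpha$ and $\beta$ by $1$, we obtain
\begin{align}\label{equ:remaining}
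 \|\alpha\|\le x+p+(\ell-m-1)\qquad\text{and}\qquad\|\beta\|\le y+q+(m-1).
\end{align}
Together with Claim~\ref{CLAIM:three}, this proves~\eqref{equ:sum}, and hence~\eqref{equ:local}.

Finally, suppose that $\ell=2k-1\ge3$ and that equality holds in~\eqref{equ:local}. Then $\|\alpha\|\|\beta\|=k^2$, and~\eqref{equ:sum} forces $\|\alpha\|=\|\beta\|=k\ge2$. In particular, $m<\ell$, and equality holds in Claim~\ref{CLAIM:three} and in both parts of~\eqref{equ:remaining}. So $\alpha(s)=1$ for $s\ge m+2$, and $\beta(s)=1$ for $s\le m-1$. Moreover,
\begin{align*}
 x+p=k-(\ell-m-1)=m+2-k
\end{align*}
is an integer in the interval $(1,2]$. Therefore $m=k$ and $x=p=1$, and then $y+q=1$. These are the required identities.
\end{proof}

\section{Extendability of sandglasses}\label{SEC:extend}
The next result allows us to pass from a sandglass in $n-1$ coordinates to a sandglass in $n$ coordinates.

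\begin{proposition}\label{PROP:extend}
Let $(\cA,\cB)$ be a cancellative pair in $L'\times[\ell]$, let $c'\in L'$, and let $k$ be an integer with $1<k<\ell$. Suppose that
\begin{enumerate}[label=(\roman*)]
 \item\label{PROP:extend-1} $\cA(k+1)=U(c')$ and $\cB(k-1)=D(c')$, and
 \item\label{PROP:extend-2} $\cA(s)\ne\emptyset$ for some $s\le k$, and $\cB(s')\ne\emptyset$ for some $s'\ge k$.
\end{enumerate}
Then $\cA\subseteq U(c)$ and $\cB\subseteq D(c)$, where $c\coloneqq(c',k)$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:extend}]
We first treat the coordinates of $L'$.

\begin{claim}\label{CLAIM:old}
We have $\cA(j)\subseteq U(c')$ and $\cB(j)\subseteq D(c')$ for every $j\in[\ell]$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:old}]
Let $a'\in\cA(j)$. By~\ref{PROP:extend-1}, both $c'$ and $a'\wedge c'$ lie in $\cB(k-1)$, and they have the same meet with $a'$. By Fact~\ref{FACT:link} they are equal, which means that $a'\ge c'$. Similarly, if $b'\in\cB(j)$, then $c'$ and $b'\vee c'$ lie in $\cA(k+1)$ and have the same join with $b'$. So $b'\le c'$.
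\end{proof}

\begin{claim}\label{CLAIM:new}
We have $\cB(j)=\emptyset$ for $j>k$, and $\cA(j)=\emptyset$ for $j<k$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{CLAIM:new}]
By~\ref{PROP:extend-2}, there is $(a',s)\in\cA$ with $s\le k$. By Claim~\ref{CLAIM:old} and~\ref{PROP:extend-1}, we also have $(a',k+1)\in\cA$. These two distinct elements have the same join with every element whose last coordinate exceeds $k$. Hence $\cB$ contains no such element.

Likewise, $\cB$ contains two elements $(b',s')$ and $(b',k-1)$ with $s'\ge k$. They have the same meet with every element whose last coordinate is less than $k$. Hence $\cA$ contains no such element.
\end{proof}

The two claims together prove the proposition.
\end{proof}

\section{Proofs of Theorems~\ref{THM:odd} and~\ref{THM:cancellative}}\label{SEC:proof}
We begin by extending Proposition~\ref{PROP:entropy} to uniform pairs.

\begin{proposition}\label{PROP:mixed}
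Let $(\cA,\cB)$ be a cancellative pair in $[\ell_1]\times\cdots\times[\ell_n]$. Suppose that, for every $i\in[n]$, the pair $(u_i,v_i)$ is basic or uniform. Then $P_{\cA}(\vec u)\,P_{\cB}(\vec v)\le1$.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{PROP:mixed}]
The weightings in the statement form a compact set. Choose one that maximizes $P_{\cA}(\vec u)\,P_{\cB}(\vec v)$ and, subject to this, has as many basic pairs as possible. By Proposition~\ref{PROP:entropy}, it suffices to show that all of its pairs are basic.

Assume that $(u_j,v_j)$ is not basic, and hence is uniform. For $s\in[\ell_j]$, define
\begin{align*}
 \alpha(s)\coloneqq\sum_{a\in\cA\colon a_j=s}\ \prod_{i\ne j}u_i(a_i)
 \qquad\text{and}\qquad
 \beta(s)\coloneqq\sum_{b\in\cB\colon b_j=s}\ \prod_{i\ne j}v_i(b_i).
\end{align*}
These functions do not depend on $(u_j,v_j)$. By Proposition~\ref{PROP:local},
\begin{align*}
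 P_{\cA}(\vec u)\,P_{\cB}(\vec v)=\langle u_j,\alpha\rangle\langle v_j,\beta\rangle=\frac{4\,\|\alpha\|\,\|\beta\|}{(\ell_j+1)^2}\le\lambda(\alpha,\beta).
\end{align*}
So we can replace $(u_j,v_j)$ by a basic pair without decreasing the product. This contradicts the choice of the weighting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:cancellative}]
If every pair $(u_i,v_i)$ is uniform, then $P_{\cA}(\vec u)\,P_{\cB}(\vec v)=|\cA||\cB|/Q$. So~\ref{THM:cancellative-1} follows from Proposition~\ref{PROP:mixed}.

For~\ref{THM:cancellative-2}, let $E$ be the set of $i\in[n]$ for which $\ell_i$ is even, and let $k_i\coloneqq\lceil\ell_i/2\rceil$ for $i\in[n]$. For $F\subseteq E$, put $w(F)\coloneqq\prod_{i\in[n]\setminus F}k_i$. Then
\begin{align*}
 \sum_{F\subseteq E}2^{-|F|}\,w(F)=\prod_{i\in E}\Big(k_i+\frac12\Big)\prod_{i\in[n]\setminus E}k_i=\sqrt Q.
\end{align*}
Hence there is an integer $r$ with $0\le r\le|E|$ such that
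\begin{align*}
 2^{-r}\sum_{F\in\binom{E}{r}}w(F)\ge\frac{\sqrt Q}{n+1}.
\end{align*}
Choose vectors $z$ and $z_i$, for $i\in E$, independently and uniformly from $\mathbb{F}_2^r$. Let $\cF$ consist of the sets $F\in\binom{E}{r}$ such that the vectors $(z_i)_{i\in F}$ are linearly independent and sum to $z$. Each $r$-subset of $E$ lies in $\cF$ with probability $2^{-r}\prod_{j=1}^r(1-2^{-j})\ge2^{-r}/4$. So we can fix the vectors in such a way that
\begin{align*}
 \sum_{F\in\cF}w(F)\ge\frac{\sqrt Q}{4(n+1)}.
\end{align*}

For $a\in L$, let $F(a)\coloneqq\{i\in E\colon a_i=k_i\}$. Define
\begin{align*}
 \cA\coloneqq\{a\in L\colon a\ge(k_1,\ldots,k_n)\text{ and }F(a)\in\cF\}
 \qquad\text{and}\qquad\cB\coloneqq\cA^*.
\end{align*}
Each $F\in\cF$ equals $F(a)$ for exactly $w(F)$ elements $a\in\cA$. Therefore $|\cA||\cB|\ge Q/(16(n+1)^2)$.

It remains to check that $(\cA,\cB)$ is cancellative. Suppose that $a\vee b=a'\vee b$, where $a,a'\in\cA$ and $b\in\cB$, and let $G\coloneqq F(b^*)\in\cF$. We have $b_i=k_i+1$ for $i\in G$, and $b_i\le k_i$ for $i\notin G$. So $a_i\ne a_i'$ is possible only if $i\in G$ and $\{a_i,a_i'\}=\{k_i,k_i+1\}$. It follows that $a$ and $a'$ differ exactly on the set $F(a)\triangle F(a')$, and that this set is contained in $G$. The vectors $z_i$ indexed by this set sum to $z+z=0$, while those indexed by $G$ are linearly independent. Hence the set is empty, and $a=a'$. Since $\cB=\cA^*$, the condition on meets follows by reflection.
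\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:odd}]
The inequality is Theorem~\ref{THM:cancellative}~\ref{THM:cancellative-1}, and the sandglass with center $(k_1,\ldots,k_n)$ attains it. We prove uniqueness by induction on $n$, the case $n=0$ being trivial.

Let $n\ge1$, and suppose that $|\cA||\cB|=k_1^2\cdots k_n^2$. Put
\begin{align*}
 k\coloneqq k_n,\qquad N\coloneqq k_1\cdots k_{n-1},\qquad c'\coloneqq(k_1,\ldots,k_{n-1}).
\end{align*}
If $k=1$, then the last coordinate is constant, and the induction hypothesis applies directly. So assume that $k\ge2$. For $s\in[2k-1]$, let
\begin{align*}
 \alpha(s)\coloneqq|\cA(s)|/N\qquad\text{and}\qquad\beta(s)\coloneqq|\cB(s)|/N.
\end{align*}
Apply Proposition~\ref{PROP:mixed} with uniform pairs in the first $n-1$ coordinates and an arbitrary basic pair in the last one. This gives $\lambda(\alpha,\beta)\le1$. On the other hand, $\|\alpha\|\|\beta\|=k^2$. So equality holds in~\eqref{equ:local}, and Proposition~\ref{PROP:local} yields
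\begin{align}\label{equ:link-sizes}
 |\cA(k+1)|=\sum_{s\le k}|\cA(s)|=\frac{|\cA|}{k}
 \qquad\text{and}\qquad
 |\cB(k-1)|=\sum_{s\ge k}|\cB(s)|=\frac{|\cB|}{k}.
\end{align}
In particular, $|\cA(k+1)||\cB(k-1)|=N^2$. By Fact~\ref{FACT:link} and the induction hypothesis, $\cA(k+1)=U(c')$ and $\cB(k-1)=D(c')$. The two sums in~\eqref{equ:link-sizes} are positive, so both assumptions of Proposition~\ref{PROP:extend} hold. We conclude that $\cA\subseteq U(c)$ and $\cB\subseteq D(c)$ for $c=(k_1,\ldots,k_n)$. Since $|\cA||\cB|=|U(c)||D(c)|$, both inclusions are equalities.
\end{proof}

\section{Concluding remarks}\label{SEC:remark}
The divisors of a positive integer form a product of chains, and all of these chains have odd size precisely when the integer is a square. Theorem~\ref{THM:odd} therefore has the following arithmetic form, in which $d(N)$ denotes the number of positive divisors of $N$.

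\begin{corollary}
Let $\cA$ and $\cB$ be sets of positive divisors of $N^2$. Suppose that $a\mapsto\operatorname{lcm}(a,b)$ is injective on $\cA$ for every $b\in\cB$, and that $b\mapsto\gcd(a,b)$ is injective on $\cB$ for every $a\in\cA$. Then $|\cA||\cB|\le d(N)^2$. Equality holds iff $\cA$ consists of all multiples of $N$ dividing $N^2$ and $\cB$ consists of all divisors of $N$.
\end{corollary}

Theorem~\ref{THM:cancellative} also determines a zero-error capacity. Consider the two-way channel with inputs $a,b\in[\ell]$, in which the sender of $b$ receives $\max\{a,b\}$ and the sender of $a$ receives $\min\{a,b\}$. Its non-adaptive zero-error codes of length $n$ are the cancellative pairs in $[\ell]^n$. Hence its non-adaptive zero-error sum capacity is $2\log\frac{\ell+1}{2}$ for every $\ell$.

For arbitrary chains, Theorem~\ref{THM:cancellative}~\ref{THM:cancellative-1} shows that a recovering pair can exceed the largest sandglass by a factor of at most
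\begin{align*}
 \prod_{i\colon\ell_i\text{ even}}\left(1+\frac{1}{\ell_i(\ell_i+2)}\right).
\end{align*}
By part~\ref{THM:cancellative-2}, the cancellative property alone cannot remove this factor. A proof of the remaining cases of Conjecture~\ref{CONJ:sandglass} must therefore use the full recovering property, as is done in~\cite{MSV25} to separate the two notions in the Boolean lattice.

\begin{problem}
Is there an even integer $\ell$ such that Conjecture~\ref{CONJ:sandglass} holds in $[\ell]^n$ for every $n$?
\end{problem}
\textbf{Remark.} For $\ell=4$, the conjectured maximum is $6^n$, and Theorem~\ref{THM:cancellative} gives the upper bound $6.25^n$.

\end{document}
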